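# Constrained Optimization of Low-Rank Functions with Indicator Variables: Convex Hulls and Their Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shafiee and Kılınç-Karzan described the closed convex hull of the epigraph of a rank-one convex function with indicator variables and sign constraints, assuming that any two indicators can be active together. We remove this assumption and allow any rank $k$. Our description holds for every proper closed convex function, every set of sign constraints, and arbitrary constraints on the $d$ indicators. We also prove that its size is optimal in two senses. First, for functions vanishing at the origin it has at most $\sum_{j=1}^k\binom dj$ perspective terms, and this is exactly the worst-case minimum among formulations whose linear part does not depend on the function. Second, it enlarges a formulation of the indicator polytope by a factor $O(d^k)$. The exponent $k$ cannot be lowered, even for quadratic functions and even if arbitrary convex cones of bounded dimension are allowed.

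**Keywords:** mixed-integer nonlinear optimization, indicator variables, perspective function, convex hull, extension complexity

## 1 Introduction

We study the mixed-binary set

$$
\mathcal T=\{(\tau,x,z)\in\mathbb R\times\mathcal X\times\mathcal Z:\ h(Ax)\le\tau,\ \ x_i(1-z_i)=0\ \ \forall i\in[d]\}.\tag{1}
$$

Here $A\in\mathbb R^{k\times d}$, the function $h:\mathbb R^k\to\mathbb R\cup\{+\infty\}$ is convex, $\mathcal Z\subseteq\{0,1\}^d$, and $\mathcal X=\{x\in\mathbb R^d:x_i\ge0\ \forall i\in\mathcal I\}$ for some $\mathcal I\subseteq[d]$. In sparse regression, $h(Ax)$ is the loss on $k$ observations, and $\mathcal Z$ expresses cardinality, hierarchy or exclusion rules. The strongest convex relaxation of this structure is $\operatorname{cl\,conv}(\mathcal T)$.

Most earlier work concerns $k=1$. For free continuous variables, Atamtürk and Gómez [1] treat quadratic $h$, and Wei, Gómez and Küçükyavuz [20] allow general $h$ and $\mathcal Z$. Sign constraints with $\mathcal Z=\{0,1\}^d$ are handled in [2, 15]. Shafiee and Kılınç-Karzan [18, Theorem 5] combine the two kinds of constraints. They require that $h$ be nonlinear, that $h(0)=0$, and that for all $i,j$ some $z\in\mathcal Z$ have $z_i=z_j=1$.

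For higher rank, Han and Gómez [15, Theorem 1] give a disjunction with $O(d^k)$ terms when $\mathcal Z=\{0,1\}^d$ and $h(0)=0$. Constraints on $z$ have been treated for quadratic $h$ and free $x$. In that setting Wei et al. [19] reduce the hull to a polytope and a semidefinite constraint, and Choi et al. [8] obtain polynomial size for fixed rank when $\mathcal Z$ has a small decision diagram. We know of no earlier description of comparable size for (1) in general, and of no matching lower bounds.

Our contributions and the organization of the paper are as follows.

- Section 2 provides a closedness criterion for sums of perspective terms and a lower bound technique for conic formulations.
- Section 3 describes $\operatorname{cl\,conv}(\mathcal T)$ for all $k$, $\mathcal I$ and $\mathcal Z$ (Theorem 1). For $k=1$, Corollary 1 determines exactly when the formula of [18, Theorem 5] is valid.
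- Section 4 shows that the description cannot be made substantially smaller. Theorem 2 gives the exact worst-case number of perspective terms. Theorems 3 and 4 show that the exponent $k$ is necessary for all formulations built from cones of bounded dimension, and that semidefinite formulations need size $d^{\Omega(k)}$. These bounds use no complexity assumptions.

**Notation.** We write $[d]=\{1,\dots,d\}$, $e_i$ for a unit vector, $\mathbf 1$ for the all-ones vector, and $x(G)=\sum_{i\in G}x_i$. For $S\subseteq[d]$, let $\mathcal X_S=\{x\in\mathcal X:\operatorname{supp}(x)\subseteq S\}$. A pair $(x,z)$ is *feasible* if $z\in\mathcal Z$ and $x\in\mathcal X_{\operatorname{supp}(z)}$.

## 2 Technical Tools

### 2.1 Perspective functions and closedness

Let $h$ be proper, lower semicontinuous and convex. Its closed perspective $h^\pi(y,w)$ equals $w\,h(y/w)$ for $w>0$, the recession function of $h$ at $y$ for $w=0$, and $+\infty$ for $w<0$. The set

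$$\operatorname{epi}(h^\pi)=\{(t,y,w):h^\pi(y,w)\le t\}$$

is a closed convex cone [17, Section 8]. The next lemma will let us dispense with any nonlinearity assumption on $h$.

**Lemma 1.** *Let $K$ be a closed convex cone. Let $P$ be a polyhedron of points $(\mu,v_1,\dots,v_N)$ on which $\sum_jv_j=\psi(\mu)$ for an affine map $\psi$. Then*

$$Q=\{\mu:\ \exists v_1,\dots,v_N\in K\text{ with }(\mu,v_1,\dots,v_N)\in P\}$$

*is closed.*

*Proof.* Let $L=K\cap(-K)$, and let $\Pi$ be the orthogonal projection onto $L^\perp$. The cone $K_0=K\cap L^\perp$ is closed and pointed, and $v\in K$ if and only if $\Pi v\in K_0$. Applying $\Pi$ to each $v_j$ maps $P$ onto a polyhedron $P_0$. Thus $\mu\in Q$ if and only if $(\mu,u_1,\dots,u_N)\in P_0$ for some $u_j\in K_0$.

By pointedness, there is a vector $c$ with $c^\top u\ge\|u\|$ on $K_0$. Hence $\sum_j\|u_j\|\le c^\top\Pi\psi(\mu)$. Along a convergent sequence of points of $Q$, the witnesses $u_j$ therefore have a convergent subsequence. Since $P_0$ and $K_0$ are closed, the limit point lies in $Q$. ∎

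### 2.2 Conic lifts

A *lift* of a convex set $Q$ is a representation

$$Q=\Phi\big((K_1\times\dots\times K_r)\cap L\big),\tag{2}$$

where the $K_l$ are closed convex cones, $L$ is an affine subspace, and $\Phi$ is an affine map. Let $\operatorname{xc}_p(Q)$ be the least $r$ for which (2) holds with cones of dimension at most $p$. Taking $p=3$ already allows linear inequalities and three-dimensional second-order, exponential and power cones. A *semidefinite lift of order $r$* uses the single cone of $r\times r$ positive semidefinite matrices.

We need the following form of the factorization theorem of Yannakakis [21] and Gouveia, Parrilo and Thomas [13].

**Lemma 2.** *Suppose that (2) holds. Let $z^\sigma$ be points of $Q$, and let $\psi_\eta$ be affine functions that are nonnegative on $Q$. Then there are faces $F_l$ of $K_l$, vectors $y_{l,\sigma}\in F_l$ and $\phi_{l,\eta}\in F_l^*$, and numbers $c_\eta\ge0$ such that*

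$$\psi_\eta(z^\sigma)=c_\eta+\sum_{l\in[r]}\langle\phi_{l,\eta},y_{l,\sigma}\rangle\qquad\text{for all }\sigma,\eta.$$

For $m,n\ge2$, let $V=[m]\times[n]$. For $\sigma\in[n]^m$ and $\eta\in\{0,1\}^V$, put

$$S_\sigma=\{(a,\sigma_a):a\in[m]\},\qquad\eta_\sigma=(\eta_{a,\sigma_a})_{a\in[m]}\in\{0,1\}^m.$$

**Proposition 1.** *Let $W_1,\dots,W_r$ be linear spaces of real functions on $\{0,1\}^V$, each of dimension at most $p$. Suppose that for every $\sigma$ there are nonnegative functions $g_{l,\sigma}\in W_l$ with*

$$(\mathbf 1^\top\eta_\sigma-1)^2=\sum_{l\in[r]}g_{l,\sigma}(\eta)\qquad\text{for all }\eta.\tag{3}$$

*Then $r\ge c_m\big(n/(p^3\log n)\big)^m$, where $c_m>0$ depends only on $m$.*

Both proofs are in Appendix A. The left side of (3) is the unique disjointness matrix, used in [12] for linear lifts and in [11] for semidefinite blocks of fixed size. Our proof follows the junta method developed for linear lifts in [6, 16]. We use barycentric spanners [3] to extend that method to arbitrary cones.

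## 3 Convex Hull Descriptions

We build on the strategy of [18]: find the recessive directions, then move the remaining nonconvexity into new binary variables. For general $\mathcal Z$, only part of $\mathcal X\cap\ker A$ need be recessive, so this part has to be identified.

### 3.1 Rank-$k$ functions with sign and combinatorial constraints

**Assumption 1.** The function $h$ is proper, lower semicontinuous and convex. The set $\mathcal Z$ is nonempty, and every $z\in\mathcal Z$ occurs in some point of $\mathcal T$.

The last condition is automatic if $h(0)<\infty$. Otherwise, we may delete the other points of $\mathcal Z$ without changing $\mathcal T$.

Let $\mathcal F_j$ be the family of sets of size at most $j$, including $\emptyset$, that are contained in $\operatorname{supp}(z)$ for some $z\in\mathcal Z$. Define the polyhedral cone

$$\mathcal R=\sum_{S\in\mathcal F_{k+1}}(\mathcal X_S\cap\ker A).$$

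Partition $\mathcal F_k$ into nonempty classes $\mathcal P_1,\dots,\mathcal P_N$ so that $\mathcal X_S+\mathcal R$ is the same cone $\mathcal D_j$ for all $S\in\mathcal P_j$. The partition into singletons always qualifies. Finally, let

$$\Omega=\{(e_j,z)\in\{0,1\}^N\times\mathcal Z:\ \operatorname{supp}(z)\text{ contains a member of }\mathcal P_j\}.$$

**Theorem 1.** *Under Assumption 1,*

$$
\operatorname{cl\,conv}(\mathcal T)=\left\{(\tau,x,z):\ \exists w,x^1,\dots,x^N\ \text{ s.t. }\
\begin{array}{l}
\sum_{j\in[N]}h^\pi(Ax^j,w_j)\le\tau,\\[2pt]
x=\sum_{j\in[N]}x^j,\quad x^j\in\mathcal D_j\ \ \forall j,\\[2pt]
(w,z)\in\operatorname{conv}(\Omega)
\end{array}\right\}.\tag{4}
$$

Unlike [18, Theorem 5] and [15, Theorem 1], this does not require $h(0)$ to be finite. A side constraint $Bx\in C$ with $C$ closed and convex can therefore be absorbed into $h$ by appending the rows of $B$ to $A$. For example, the budget constraint $\mathbf 1^\top x=1$ raises $k$ by one.

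Coarser partitions give smaller formulations. Suppose that $\mathcal I=\emptyset$ and that $\mathcal F_{k+1}$ contains all sets of size at most $k+1$. Then $\mathcal R=\ker A$, and $\mathcal X_S+\mathcal R$ depends only on the span of the columns indexed by $S$. Hence $O(d^{k-1})$ classes suffice.

The proof of Theorem 1 uses two lemmas.

**Lemma 3.** *Under Assumption 1, if $u\in\mathcal D_j$ and $h^\pi(Au,0)\le t$, then $(t,u,0)$ is a recessive direction of $\operatorname{cl\,conv}(\mathcal T)$. So is $(0,\rho,0)$ for every $\rho\in\mathcal R$.*

*Proof.* First let $u\in\mathcal X_S$, where $S\subseteq\operatorname{supp}(z)$ and $z\in\mathcal Z$, and let $h^\pi(Au,0)\le t$. Choose $(\tau_0,x_0,z)\in\mathcal T$. Then $(\tau_0+\lambda t,x_0+\lambda u,z)\in\mathcal T$ for all $\lambda\ge0$. The direction of a ray in a closed convex set is recessive [17, Theorem 8.3], so $(t,u,0)$ is recessive.

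When $Au=0$ we may take $t=0$. Both claims now follow because sums of recessive directions are recessive. ∎

The second lemma adapts the basic-solution argument of [15]. It also records the supports of the rays.

**Lemma 4.** *Let $(x,z)$ be feasible. Then $x=\rho+\sum_\nu\lambda_\nu s^\nu$, where $\rho\in\mathcal R$, the $\lambda_\nu$ are convex weights, $As^\nu=Ax$, and $s^\nu\in\mathcal X_{S_\nu}$ for sets $S_\nu\subseteq\operatorname{supp}(z)$ with $|S_\nu|\le k$.*

*Proof.* Let $U=\operatorname{supp}(z)$. The polyhedron

$$\Big\{\theta\in\mathbb R_+^U:\ \sum_{i\in U}\theta_ix_iAe_i=Ax\Big\}$$

contains $\mathbf 1$ and is in standard form with $k$ equations. Its vertices have at most $k$ nonzero entries, and its extreme rays have at most $k+1$. Write $\mathbf 1$ as a convex combination of vertices plus a conic combination of extreme rays. Then apply the map $\theta\mapsto\sum_i\theta_ix_ie_i$, which respects the sign constraints. The vertices give the points $s^\nu$, and the rays give elements of $\mathcal R$. ∎

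*Proof of Theorem 1.* Let $Q$ be the right side of (4). Its nonlinear constraint can be written as

$$v_j=(t_j,Ax^j,w_j)\in\operatorname{epi}(h^\pi)\quad\forall j,\qquad\sum_jt_j=\tau.$$

The other constraints are polyhedral, and together they give $\sum_jv_j=(\tau,Ax,1)$. Thus $Q$ is convex, and it is closed by Lemma 1.

($\subseteq$) Let $(\tau,x,z)\in\mathcal T$, and decompose $x$ by Lemma 4. If $S_\nu\in\mathcal P_j$, then $(\tau,s^\nu,z)\in Q$: take $w=e_j$, $x^j=s^\nu$, and all other blocks zero. The set $Q$ is stable under adding $(0,\rho,0)$, since $\mathcal D_1+\mathcal R=\mathcal D_1$ and $A\rho=0$. Hence $\mathcal T\subseteq Q$, and so $\operatorname{cl\,conv}(\mathcal T)\subseteq Q$.

($\supseteq$) Let $(\tau,x,z)\in Q$, with witnesses $t_j,x^j,w_j$. Write

$$(w,z)=\sum_\nu\lambda_\nu(e_{j_\nu},z^\nu)$$

as a convex combination of points of $\Omega$ with positive weights. Fix $\nu$ and put $j=j_\nu$, so that $w_j>0$. Choose $S\in\mathcal P_j$ with $S\subseteq\operatorname{supp}(z^\nu)$. Since $\mathcal D_j=\mathcal X_S+\mathcal R$, we have $x^j/w_j=s+\rho$ with $s\in\mathcal X_S$ and $\rho\in\mathcal R$. Then $(t_j/w_j,s,z^\nu)\in\mathcal T$, and Lemma 3 gives

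$$(t_j/w_j,\ x^j/w_j,\ z^\nu)\in\operatorname{cl\,conv}(\mathcal T).$$

Average these points with weights $\lambda_\nu$. Since $\sum_{\nu:j_\nu=j}\lambda_\nu=w_j$, we obtain

$$\Big(\sum_{j:w_j>0}t_j,\ \sum_{j:w_j>0}x^j,\ z\Big)\in\operatorname{cl\,conv}(\mathcal T).$$

If $w_j=0$, then $(t_j,x^j,0)$ is recessive by Lemma 3. Adding these directions gives $(\tau,x,z)$. ∎

The polytope $\operatorname{conv}(\Omega)$ can be obtained from any lift of $\operatorname{conv}(\mathcal Z)$ by disjunctive programming [4, 5], as in [18, Lemma A.2] for $k=1$. This yields the following bound, proved in Appendix A.

**Proposition 2.** *Under Assumption 1, for every $p\ge k+2$,*

$$\operatorname{xc}_p(\operatorname{cl\,conv}\mathcal T)\le C_k\,d^k\big(\operatorname{xc}_p(\operatorname{conv}\mathcal Z)+d\big),$$

*where $C_k$ depends only on $k$. Apart from linear constraints, the lift uses only $\operatorname{epi}(h^\pi)$ and the cones in the lift of $\operatorname{conv}(\mathcal Z)$.*

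### 3.2 Rank-1 functions

**Assumption 2.** Assumption 1 holds, $h(0)=0$, and $A=a^\top$ with $a_i\ne0$ for all $i$. Every index belongs to the support of some $z\in\mathcal Z$.

Define

$$V_+=\{i:i\notin\mathcal I\text{ or }a_i>0\},\qquad V_-=\{i:i\notin\mathcal I\text{ or }a_i<0\}.$$

Let $\Gamma$ be the digraph on $[d]$ with an arc $(i,j)$ whenever $i\in V_+$, $j\in V_-$, $i\ne j$, and some $z\in\mathcal Z$ has $z_i=z_j=1$. Put $\rho^{ij}=e_i/a_i-e_j/a_j$ and

$$\Omega_1=\{(w,z)\in\{0,1\}^d\times\mathcal Z:\ \mathbf 1^\top w\le1,\ w\le z\}.$$

**Corollary 1.** *Under Assumption 2, $\mathcal R$ is generated by the vectors $\rho^{ij}$ over the arcs of $\Gamma$, and*

$$
\operatorname{cl\,conv}(\mathcal T)=\Big\{(\tau,x,z):\ \exists s\in\mathcal X,\ w\ \text{ s.t. }\sum_{i\in[d]}h^\pi(a_is_i,w_i)\le\tau,\ \ x-s\in\mathcal R,\ \ (w,z)\in\operatorname{conv}(\Omega_1)\Big\}.\tag{5}
$$

*The formula of [18, Theorem 5] is (5) with $\mathcal R'=\mathcal X\cap\ker a^\top$ in place of $\mathcal R$. For nonlinear $h$, that formula is valid if and only if $\Gamma$ has a directed path from $i$ to $j$ for all distinct $i\in V_+$ and $j\in V_-$.*

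*Proof.* We have $e_i/a_i\in\mathcal X$ exactly when $i\in V_+$, and $-e_j/a_j\in\mathcal X$ exactly when $j\in V_-$. This gives the generators of $\mathcal R$. Formula (5) is (4) with singleton classes, because the term of $\emptyset$ is $h^\pi(0,w_\emptyset)=0$.

For $\rho\in\mathcal R'$, the numbers $a_i\rho_i$ sum to zero. They are positive only on $V_+$ and negative only on $V_-$. Hence $\mathcal R'$ is generated by all $\rho^{ij}$ with distinct $i\in V_+$ and $j\in V_-$. Such a vector lies in $\mathcal R$ exactly when $\Gamma$ carries a unit flow from $i$ to $j$. The path condition is therefore equivalent to $\mathcal R=\mathcal R'$, which proves sufficiency.

Conversely, suppose that the formula with $\mathcal R'$ is valid and that $h$ is nonlinear. Fix $\rho\in\mathcal R'$ and $z\in\mathcal Z$. Then $(0,\lambda\rho,z)\in\operatorname{cl\,conv}(\mathcal T)$ for every $\lambda>0$. By (5), there are vectors $(t_i,a_is_i,w_i)\in\operatorname{epi}(h^\pi)$, depending on $\lambda$, that sum to $(0,0,\mathbf 1^\top w)$ and satisfy $\lambda\rho-s\in\mathcal R$.

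The cone $\operatorname{epi}(h^\pi)$ is pointed [18, Lemma 2]. As in Lemma 1, $s$ is then bounded independently of $\lambda$. Letting $\lambda\to\infty$ in $\rho-s/\lambda\in\mathcal R$ gives $\rho\in\mathcal R$. ∎

**Example 1.** Let $\mathcal I=[3]$, $a=(1,1,-1)$, $h(y)=y^2$, and $\mathcal Z=\{z\in\{0,1\}^3:z_1+z_3\le1\}$. The graph of pairs that can be active together is connected, but the only arc of $\Gamma$ is $(2,3)$. The formula with $\mathcal R'$ admits $\tau=0$ and $x=(1,0,1)$, although $\tau\ge x_1^2$ holds on $\mathcal T$. Thus the hypothesis of [18, Theorem 5] cannot be removed without changing the formula.

## 4 Lower Bounds

### 4.1 Number of perspective terms

Fix $A$, $\mathcal I$ and $\mathcal Z$, and write $\mathcal T_h$ for the set (1). A *perspective formulation with $N$ terms* is a polyhedron $P$ such that

$$\operatorname{cl\,conv}(\mathcal T_h)=\{\mu:\ \exists v_1,\dots,v_N\in\operatorname{epi}(h^\pi)\text{ with }(\mu,v_1,\dots,v_N)\in P\}$$

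for every convex $h:\mathbb R^k\to\mathbb R$ with $h(0)=0$. Thus $P$ does not depend on $h$. Auxiliary linear variables are allowed, since they can be projected out.

For such $h$ the term of $\emptyset$ vanishes. Theorem 1 therefore gives a perspective formulation with at most $\sum_{j=1}^k\binom dj$ terms.

**Theorem 2.** *Let $1\le k\le d$.*

1. *If $A_{li}=i^l$, $\mathcal I=\emptyset$, and $\mathcal Z=\{z\in\{0,1\}^d:\mathbf 1^\top z\le k\}$, then every perspective formulation has at least $\sum_{j=1}^k\binom dj$ terms.*
2. *If $d=kn$, $\mathcal I=[d]$, $\mathcal Z=\{0,1\}^d$, and $Ax$ lists the sums of $k$ disjoint blocks of $n$ variables, then every perspective formulation has at least $(n+1)^k-1$ terms.*

By part 1, the count in Theorem 1 is exactly optimal for all $d$ and $k$. By part 2, the order $d^k$ in [15] and the $d$ terms in [18, Theorem 5] are also optimal in this model.

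The proof counts the supporting planes of $h$ needed to certify one valid inequality.

**Lemma 5.** *Let $h=\max_{\nu\in\mathcal N}\ell_\nu$ be a maximum of finitely many affine functions, with $h(0)=0$. Let $g$ be affine, with $h(Ax)\ge g(x,z)$ for all feasible $(x,z)$. Suppose that for each $\nu$ there is a feasible $(x^\nu,z^\nu)$ with*

$$g(x^\nu,z^\nu)=\ell_\nu(Ax^\nu)>\ell_{\nu'}(Ax^\nu)\qquad\forall\nu'\ne\nu.$$

*Then every perspective formulation has at least $|\mathcal N|-1$ terms.*

*Proof.* Let $P$ be a formulation with terms $v_j=(t_j,y_j,w_j)$, $j\in[N]$. Let $\hat\ell_\nu(y,w)$ be the linear function with $\hat\ell_\nu(y,1)=\ell_\nu(y)$. Then $v_j\in\operatorname{epi}(h^\pi)$ means that $w_j\ge0$ and $t_j\ge\hat\ell_\nu(y_j,w_j)$ for all $\nu$.

Minimizing $\tau-g(x,z)$ over the formulation is thus a linear program with value zero. By duality, there are $\lambda_{j\nu}\ge0$ such that

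$$\tau-g(x,z)\ge\sum_{j,\nu}\lambda_{j\nu}\big(t_j-\hat\ell_\nu(y_j,w_j)\big)\qquad\text{on }P\cap\{w\ge0\}.\tag{6}$$

For each $j$ with $\sum_\nu\lambda_{j\nu}>0$, form the average of the $\ell_\nu$ with weights proportional to $\lambda_{j\nu}$. Add to this list one $\ell_{\nu_0}$ with $\ell_{\nu_0}(0)=0$. Let $\tilde h$ be the maximum of these at most $N+1$ functions. Then $\tilde h(0)=0$.

The right side of (6) is nonnegative whenever all $v_j$ lie in $\operatorname{epi}(\tilde h^\pi)$. Since $P$ is also a formulation for $\tilde h$, we get $\tilde h(Ax^\nu)\ge g(x^\nu,z^\nu)$ for every $\nu$. By the strict inequalities in the hypothesis, some member of the list must put all its weight on $\nu$. Hence $N+1\ge|\mathcal N|$. ∎

*Proof of Theorem 2.* For part 1, let $\varepsilon>0$. For each $S\subseteq[d]$ with $|S|\le k$, define

$$q_S(u)=\prod_{i\in S}\Big(1-\frac ui\Big)=1-\sum_{l\in[k]}c_{S,l}u^l,\qquad\beta(S)=\sum_{i\in S}\varepsilon^{2i},\qquad\ell_S(y)=c_S^\top y-\beta(S).$$

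The function $h=\max_S\ell_S$ vanishes at zero, and

$$\ell_S(Ax)=\mathbf 1^\top x-\sum_ix_iq_S(i)-\beta(S).$$

Let $g(x,z)=\mathbf 1^\top x-\sum_i\varepsilon^{2i}z_i$. For feasible $(x,z)$ and $S=\operatorname{supp}(z)$, we have $g(x,z)=\ell_S(Ax)\le h(Ax)$.

Let $x^S$ and $z^S$ have support $S$, with $x^S_i=(-1)^{|S\cap[i-1]|}\varepsilon^{2i-1}$ for $i\in S$. For $S'\ne S$,

$$\ell_S(Ax^S)-\ell_{S'}(Ax^S)=\beta(S')-\beta(S)+\sum_{i\in S\setminus S'}x_i^Sq_{S'}(i).$$

Let $j$ be the least element of the symmetric difference of $S$ and $S'$. If $j\in S'$, the term of lowest order in $\varepsilon$ is $\varepsilon^{2j}$. If $j\in S$, then $q_{S'}(j)$ is nonzero with sign $(-1)^{|S'\cap[j-1]|}=(-1)^{|S\cap[j-1]|}$, so the term of lowest order is $|q_{S'}(j)|\,\varepsilon^{2j-1}$. All these differences are therefore positive for small $\varepsilon$, and Lemma 5 applies.

For part 2, index the variables by $(l,i)\in[k]\times[n]$. For $\nu\in\{0,\dots,n\}^k$, let

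$$\ell_\nu(y)=2\nu^\top y-\|\nu\|^2=\|y\|^2-\|y-\nu\|^2,\qquad g(x,z)=\sum_{l,i}(2i\,x_{li}-i^2z_{li}).$$

Given feasible $(x,z)$, let $\nu_l$ be the largest $i$ with $z_{li}=1$, or zero if there is none. Since $x\ge0$, we have $\ell_\nu(Ax)\ge g(x,z)$.

Let $x^\nu$ have entry $\nu_l$ in position $(l,\nu_l)$ whenever $\nu_l>0$, and zeros elsewhere. Let $z^\nu$ indicate its support. Then $Ax^\nu=\nu$ and $g(x^\nu,z^\nu)=\|\nu\|^2$. Only $\ell_\nu$ attains this value at $y=\nu$, so Lemma 5 applies again. ∎

### 4.2 Size of conic lifts

We now allow the formulation to depend on $h$ in any way. Our instances use strong hierarchy constraints of the kind that appear in the experiments of [18].

Let $m=2k$, $n\ge2$, and $V=[m]\times[n]$. Take one coordinate for each $u\in V$ and one for each pair of distinct elements of $V$, so that $d=mn+\binom{mn}2$. Let $G_l$ consist of the pairs with one element in $\{2l-1\}\times[n]$ and the other in $\{2l\}\times[n]$. Set

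$$\mathcal Z=\{z\in\{0,1\}^d:\ z_{uv}\le z_u,\ z_{uv}\le z_v\ \ \forall u\ne v\},\qquad h(Ax)=\sum_{l\in[k]}\big(x(G_l)-1\big)^2.\tag{7}$$

The constraints defining $\mathcal Z$ are totally unimodular, so $\operatorname{conv}(\mathcal Z)$ is described by $O(d)$ inequalities.

**Theorem 3.** *For each $k$ there is $c_k>0$ such that, for all $n\ge4k$ and all $\mathcal I$, the instance (7) has the following properties.*

1. *For every $p\ge1$, $\operatorname{xc}_p(\operatorname{cl\,conv}\mathcal T)\ge c_k\,d^k/(p^3\log d)^{2k}$.*
2. *Every semidefinite lift of $\operatorname{cl\,conv}(\mathcal T)$ has order at least $c_k\,(d/\log^2d)^{(k-1)/4}$.*

For these instances, Proposition 2 gives the upper bound $O(d^{k+1})$. By varying $\mathcal Z$ we can match the exponent in Proposition 2 exactly, including when $k=1$.

**Theorem 4.** *Fix $k,p\ge1$ and $\varepsilon\in(0,1)$. For infinitely many $d$ there are a set $\mathcal Z\subseteq\{0,1\}^d$ and a convex quadratic of rank $k$ such that, for every $\mathcal I$,*

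$$\operatorname{xc}_p(\operatorname{cl\,conv}\mathcal T)\ge d^{\,k-\varepsilon}\big(\operatorname{xc}_p(\operatorname{conv}\mathcal Z)+d\big).$$

A different optimality property of disjunctive formulations, concerning the number of additional variables, is proved in [9]. For linear lifts, the cost of deleting the origin from a strong hierarchy set is tied to the spanning tree polytope [10], for which a near-cubic lower bound was recently announced [22]. The factor at stake there is about $d^{1/2}$.

We first extract a polytope from the hull, and then identify part of its slack matrix.

**Lemma 6.** *Let $\mathcal Z$ be arbitrary, let $G_1,\dots,G_k$ be disjoint, and let $h(Ax)=\sum_l(x(G_l)-1)^2$. Put $\mathcal Z'=\{z\in\mathcal Z:z(G_l)\ge1\ \forall l\}$. Then*

$$\operatorname{conv}(\mathcal Z')=\{z:\ \exists x\text{ with }(0,x,z)\in\operatorname{cl\,conv}(\mathcal T)\}.$$

*Hence every lift of $\operatorname{cl\,conv}(\mathcal T)$ gives a lift of $\operatorname{conv}(\mathcal Z')$ with the same cones.*

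*Proof.* For $z\in\mathcal Z'$, set $x_i=1$ at one active coordinate of each $G_l$, and $x_i=0$ elsewhere. Then $(0,x,z)\in\mathcal T$.

Conversely, points of $\mathcal T$ satisfy $\tau\ge0$, and $\tau\ge1$ if $z\notin\mathcal Z'$. Thus on $\operatorname{cl\,conv}(\mathcal T)$ the pair $(\tau,z)$ lies in the polyhedron

$$\operatorname{conv}\big((\{0\}\times\mathcal Z')\cup(\{1\}\times(\mathcal Z\setminus\mathcal Z'))\big)+\mathbb R_+(1,0).$$

Its section at $\tau=0$ is $\operatorname{conv}(\mathcal Z')$. ∎

**Lemma 7.** *In the instance (7), let $z^\sigma\in\mathcal Z'$ activate exactly the elements of $S_\sigma$ and the pairs within $S_\sigma$. Let $f$ be a polynomial of degree at most two that is nonnegative on $\{0,1\}^m$. For every $\eta\in\{0,1\}^V$ there is an affine function $\psi_\eta$, nonnegative on $\mathcal Z'$, such that $\psi_\eta(z^\sigma)=f(\eta_\sigma)$ for all $\sigma$.*

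*Proof.* On $\{0,1\}^m$, write $f(\xi)=c-\sum_{a<b}\varphi_{ab}(\xi_a,\xi_b)$. Adding constants to $c$ and to the $\varphi_{ab}$, we may assume that all $\varphi_{ab}\ge0$. Define

$$\psi_\eta(z)=c-\sum_{a<b}\sum_{i,j\in[n]}\varphi_{ab}(\eta_{a,i},\eta_{b,j})\,z_{(a,i)(b,j)}+M\big(z(V)-m\big).$$

Then $\psi_\eta(z^\sigma)=f(\eta_\sigma)$.

Every $z\in\mathcal Z'$ activates an element of each set $\{a\}\times[n]$, so $z(V)\ge m$. If $z(V)=m$, the active elements form some $S_\sigma$, and the hierarchy constraints give $z\le z^\sigma$. Hence $\psi_\eta(z)\ge\psi_\eta(z^\sigma)\ge0$. If $z(V)>m$, then $\psi_\eta(z)\ge0$ provided that $M$ is large enough. ∎

*Proof of Theorem 3.* By Lemma 6, it suffices to prove both bounds for $\operatorname{conv}(\mathcal Z')$.

For part 1, take a lift with $r$ cones of dimension at most $p$. Apply Lemma 7 with $f(\xi)=(\mathbf 1^\top\xi-1)^2$, and then Lemma 2. For fixed $l$, the nonnegative functions $\eta\mapsto\langle\phi_{l,\eta},y_{l,\sigma}\rangle$ span a space of dimension at most $p$. The function $\eta\mapsto c_\eta$ spans one more space. Proposition 1 gives

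$$r+1\ge c_m\big(n/(p^3\log n)\big)^{2k}.$$

The claim follows because $d=\Theta(n^2)$ for fixed $k$.

For part 2 we use two published results. The *psd rank* of a matrix is the least order of positive semidefinite matrices $U_i,W_j$ such that its entries are $\langle U_i,W_j\rangle$. For $f:\{0,1\}^{m'}\to\mathbb R_+$, let $D(f)$ be the least $D$ such that $f$ agrees on the cube with a sum of squares of polynomials of degree at most $D/2$.

- Lee, Raghavendra and Steurer [16]: for $n\ge2m'$, the matrix $(f(\zeta_S))$, indexed by the $m'$-subsets $S\subseteq[n]$ and by $\zeta\in\{0,1\}^n$, has psd rank at least $C_f\,(n/\log n)^{(D(f)-2)/4}$, where $C_f>0$.
- Grigoriev [14] (see also [16]): for odd $m'$, the function $f(\xi)=(\mathbf 1^\top\xi-m'/2)^2-1/4$ has $D(f)\ge m'+1$.

Take this $f$ with $m'=2k-1$, viewed as a function of the first $m'$ coordinates, in Lemma 7. Restrict to $\eta_{a,i}=\zeta_i$ and $\sigma_1<\dots<\sigma_{m'}$. This exhibits $(f(\zeta_S))$ as a submatrix of $(\psi_\eta(z^\sigma))$.

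Every face of a semidefinite cone is isomorphic to a semidefinite cone of no larger order. By Lemma 2, a lift of order $r$ therefore bounds the psd rank of this matrix by $r+1$. Hence $r+1\ge C_f\,(n/\log n)^{(k-1)/2}$, as required. ∎

*Proof of Theorem 4.* Choose an integer $t>2/\varepsilon$, and build the instance (7) with $tk$ in place of $k$. For $0\le j\le t$, let

$$\mathcal Z_j=\{z\in\mathcal Z:\ z(G_l)\ge1\ \ \forall l\le jk\},\qquad r_j=\operatorname{xc}_p(\operatorname{conv}\mathcal Z_j)+d.$$

We have $r_0=O(d)$. The proof of Theorem 3 gives $r_t\ge c\,d^{tk}/(\log d)^{2tk}$, with $c>0$ independent of $n$. For large $n$ we thus have $r_t/r_0\ge d^{tk-2}$. Some $j<t$ therefore satisfies $r_{j+1}\ge d^{k-2/t}r_j$.

Define $\mathcal T$ using the indicator set $\mathcal Z_j$ and the rank-$k$ quadratic $\sum_{l=jk+1}^{jk+k}(x(G_l)-1)^2$. By Lemma 6,

$$\operatorname{xc}_p(\operatorname{cl\,conv}\mathcal T)\ge r_{j+1}-d\ge(d^{k-2/t}-1)\,r_j\ge d^{k-\varepsilon}r_j$$

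for all large $n$. ∎

**Remark 1.** We do not claim that the semidefinite exponent $(k-1)/4$ is sharp. Also, Theorems 3 and 4 use constraints on $z$. For $\mathcal Z=\{0,1\}^d$, our only lower bound is part 2 of Theorem 2.

## A Additional Proofs

*Proof of Lemma 2.* Let $K=\prod_lK_l$, and take $y^0$ in the relative interior of $K\cap L$. Let $F_l$ be the face of $K_l$ whose relative interior contains $y^0_l$. The face $F=\prod_lF_l$ of $K$ contains $K\cap L$ [17, Theorem 18.1], and its relative interior meets $L$.

Strong conic duality, with dual attainment, therefore applies to

$$c_\eta=\inf\{\psi_\eta(\Phi y):y\in F\cap L\}\ge0.$$

It gives $\phi_{l,\eta}\in F_l^*$ such that $\psi_\eta(\Phi y)=c_\eta+\sum_l\langle\phi_{l,\eta},y_l\rangle$ for all $y\in L$. Evaluate this identity at a preimage of each $z^\sigma$. ∎

*Proof of Proposition 1.* We may assume that $r\le n^m$. Expectations are over uniform $\eta$. For $F\subseteq V$, let $\chi_F(\eta)=(-1)^{\eta(F)}$ and $\hat g(F)=\mathbb E[g\chi_F]$. Set

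$$\delta=\frac1{2^{m+2}r},\qquad\gamma=\frac1{2^{m+2}m^2p},\qquad B=\frac{m^2}\delta.$$

*Step 1: a form of Chang's lemma [7].* Let $0\le v\le B$ and $\mathbb Ev=1$. We claim that the sets $F$ with $1\le|F|\le m$ and $|\hat v(F)|>\gamma$ have a union of size at most $2m\gamma^{-2}\ln B$.

Choose a maximal subfamily $F_1,\dots,F_t$ whose incidence vectors are linearly independent over $\mathbb F_2$. It has the same union as the whole family. The function $X=\sum_j\operatorname{sign}(\hat v(F_j))\chi_{F_j}$ is a sum of $t$ independent uniform signs. By Jensen's inequality,

$$e^{\gamma^2t}\le e^{\gamma\mathbb E[vX]}\le\mathbb E[ve^{\gamma X}]\le B(\cosh\gamma)^t\le Be^{\gamma^2t/2}.$$

Thus $t\le2\gamma^{-2}\ln B$, which proves the claim.

*Step 2: one small set of coordinates for each space.* Call $g_{l,\sigma}$ *heavy* if $\mathbb Eg_{l,\sigma}\ge\delta$. By (3), $g_{l,\sigma}\le m^2$. A heavy function divided by its mean therefore satisfies the hypotheses of Step 1.

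Fix $l$. Among these finitely many normalized functions, choose a basis of their span with largest absolute determinant in some fixed coordinates. By Cramer's rule, each normalized function is a combination of the at most $p$ basis functions with coefficients in $[-1,1]$.

Let $J_l$ be the union of the sets given by Step 1 for the basis functions, with $J_l=\emptyset$ if no $g_{l,\sigma}$ is heavy. Then $|J_l|\le J:=2pm\gamma^{-2}\ln B$, and every heavy $g=g_{l,\sigma}$ satisfies

$$|\hat g(F)|\le p\gamma\,\mathbb Eg\qquad\text{whenever }|F|\le m\text{ and }F\not\subseteq J_l.\tag{A.1}$$

*Step 3: every $S_\sigma$ lies in some $J_l$.* Suppose that this fails for some $\sigma$. For $\xi\in\{0,1\}^m$, put $\bar g_l(\xi)=\mathbb E[g_{l,\sigma}\mid\eta_\sigma=\xi]$. If $g_{l,\sigma}$ is not heavy, then $\bar g_l(0)\le2^m\delta$.

If it is heavy, choose $u=(a,\sigma_a)\notin J_l$. The left side of (3) vanishes when $\eta_\sigma=e_a$, so nonnegativity gives $\bar g_l(e_a)=0$. By (A.1),

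$$\bar g_l(0)=\bar g_l(0)-\bar g_l(e_a)=2\sum_{F:\,u\in F\subseteq S_\sigma}\hat g_{l,\sigma}(F)\le2^mp\gamma\,\mathbb Eg_{l,\sigma}.$$

Summing over $l$ and using (3) gives the contradiction

$$1=\sum_l\bar g_l(0)\le2^mr\delta+2^mp\gamma m^2=\tfrac12.$$

Each $J_l$ contains at most $J^m$ of the $n^m$ sets $S_\sigma$, so $r\ge(n/J)^m$. Since $r\le n^m$, we have $J\le C_mp^3\log n$ for a constant $C_m$. This proves the proposition. ∎

*Proof of Proposition 2.* Use singleton classes, indexed by $S\in\mathcal F_k$. There are $O(d^k)$ of them, and

$$\Omega=\bigcup_{S\in\mathcal F_k}\{e_S\}\times\{z\in\mathcal Z:\ z_i=1\ \ \forall i\in S\}.$$

The convex hull of the second factor is the face of $\operatorname{conv}(\mathcal Z)$ defined by the same equations. Write a lift of $\operatorname{conv}(\mathcal Z)$ as $\{By+c:y\in K,\ Ey=b\}$. Then $(w,z)\in\operatorname{conv}(\Omega)$ if and only if $w\ge0$, $\mathbf 1^\top w=1$, and there are $y^S\in K$ with

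$$Ey^S=w_Sb,\qquad(By^S+w_Sc)_i=w_S\ \ \forall i\in S,\qquad z=\sum_S(By^S+w_Sc).$$

For $w_S>0$, these conditions describe the face scaled by $w_S$. For $w_S=0$, they force $By^S=0$, because $\operatorname{conv}(\mathcal Z)$ is nonempty and bounded. This system uses $O(d^k)$ copies of $K$.

Next, write $x=\rho+\sum_Ss^S$ in (4), with $\rho\in\mathcal R$ and $s^S\in\mathcal X_S$. Each perspective term needs $O(k)$ scalar variables and one copy of $\operatorname{epi}(h^\pi)\subseteq\mathbb R^{k+2}$. Each summand of $\mathcal R$ is defined by at most $k+1$ inequalities in a space of dimension at most $k+1$, so its number of generators is bounded in terms of $k$. Hence $\mathcal R$ needs $O(d^{k+1})$ nonnegative variables. Adding these counts proves the bound. ∎
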